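\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newenvironment{proof}{\par\noindent{\bf[Proof]}\ }{\hfill$\blacksquare$\par\medskip}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\diag}{\mathrm{diag}}

\title{Global conjugacy classes of finite simple groups\\
and of quotients of a hyperspecial compact group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A conjugacy class of a finite group is called global if the conjugation
action on it contains every irreducible representation trivial on the
center. It is shown that every non-abelian finite simple group has a global
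class, except for $PSU_n(q)$ with $n\geq 3$ prime to $2(q+1)$. This proves a
conjecture of Heide and Zalesski. A global class is also found in the
congruence quotients, of every level, of a simply connected Chevalley group
over a local field, under a mild condition on the residue field. This extends
to arbitrary rank the theorems of Tiep and of Monteiro and Stasinski on $SL_2$.
The main tools are Clifford theory and Weil representations over finite fields.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $O$ be the ring of integers of a non-archimedean local field, with maximal
ideal $\p$ and residue field $\F$ of order $q$ and characteristic $p$. We write
$O_r=O/\p^r$. Let $G$ be a simply connected semisimple group scheme over $O$
with irreducible root system. The finite groups $G(O_r)$ are the congruence
quotients of the hyperspecial compact group $G(O)$. For $r=1$ their central
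quotients are, with a few exceptions, finite simple groups of Lie type.

A finite group $\Gamma$ acts on itself by conjugation. The center acts
trivially in the resulting {\it conjugation representation}, and Roth
\cite{Roth} asked if every irreducible representation trivial on the center
occurs in it. This is false in general \cite{Formanek}, and the problem is to
decide it for the important families of groups. One may ask more, that a single
class suffices. The class of $x\in\Gamma$ is called {\it global} if
$\mathrm{Ind}_{C_\Gamma(x)}^{\Gamma}1$ contains every irreducible
representation trivial on the center. Equivalently, each such representation
has a non-zero vector fixed by $C_\Gamma(x)$.

For finite simple groups, Heide and Zalesski \cite{HZ} conjectured that a
global class exists whenever the conjugation representation contains all the
irreducible representations. They proved this for the alternating and the
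sporadic groups. The global classes of the symmetric and alternating groups
were later classified in \cite{Sundaram,APV}. For the simple groups of Lie
type, Heide, Saxl, Tiep and Zalesski \cite{HSTZ} showed that the whole
conjugation representation contains every irreducible representation, unless
the group is $PSU_n(q)$ with $n\geq 3$ prime to $2(q+1)$, where exactly one is
missing. Their proof lets the class vary with the representation. Vectors fixed
by maximal tori of classical groups are studied further in \cite{Zalesski}. As
far as we know, the conjecture has remained open for groups of Lie type in
general.

For $r>1$ the problem arose in the work of Hain \cite{Hain} on iterated Shimura
integrals. Tiep \cite{Tiep} answered Roth's question affirmatively for
$SL_2(\mathbb Z/p^r)$ with $p\geq 5$. Monteiro and Stasinski \cite{MS} treated
$p=2,3$, and also $SL_2(O_r)$ and $GL_2(O_r)$ with $p$ odd. We know of no result
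in higher rank, where the irreducible representations are in general not
classified.

In this paper we prove the conjecture of Heide and Zalesski
(Theorem \ref{th:simple}), and we find a global class in $G(O_r)$ for all $r$
and in every rank (Theorem \ref{th:ring}). Both rest on one statement,
Proposition \ref{prop:torus}: there is a maximal torus of $G$ on which every
non-trivial irreducible representation contains all the characters allowed by
its level and its central character.

The strategy comes from Takase \cite{Takase}, who describes the regular
characters of $G(O_r)$ in two steps. Clifford theory for an abelian congruence
subgroup leads to the stabilizer of a character $\psi_\beta$, and the Heisenberg
group left in the stabilizer is handled by its Weil representation. We take the
same two steps inside the unipotent radical of a parabolic subgroup. They then
apply to $r=1$ as well, and to all representations, regular or not. Our tori are
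built from unramified extensions, like the centralizers in the examples of
\cite{Takase}. The Schur multiplier, which is the obstruction there, causes no
trouble here. We only extend to a cyclic group, and the property of containing
all its characters is insensitive to twisting. Restriction to unipotent radicals
is itself a classical device for bounding degrees \cite{LS} and for recognizing
Weil representations \cite{GMST}.

Section \ref{sec:main} states the results and reduces them to a case by case
analysis. Section \ref{sec:weil} contains what is needed about Heisenberg
groups. The classical groups are treated in section \ref{sec:classical}, where
the condition on $\gcd(n,q+1)$ for $PSU_n(q)$ appears as a property of the Weil
representation of $U_1(q)$. The exceptional groups are treated in section
\ref{sec:exceptional}.

\section{Main results}\label{sec:main}

\subsection[]{}\label{subsec:setting}
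Let $Z$ be the center of the group scheme $G$ and $\g$ its Lie algebra. The
reduction modulo $\p$ is denoted by a bar. For $0<l\leq r$ let $K_l(O_r)$ be the
kernel of the surjection $G(O_r)\to G(O_l)$. For $l<r$ we have
$K_l(O_r)/K_{l+1}(O_r)\simeq\g(\F)$. The {\it level} of a non-trivial
irreducible complex representation of $G(O_r)$ is the least $m\geq 1$ such that
it factors through $G(O_m)$.

When $r>1$ we will use the condition
\begin{itemize}
\item[(L)] $p$ divides neither the order of $Z$ nor the ratio of the squared
lengths of a long and a short root.
\end{itemize}
It holds if $p$ is very good for $G$, and for all $p$ in type $E_8$. Under (L)
the scheme $Z$ is \'etale, so $Z(O_r)\to Z(O_m)$ is bijective. Moreover the
adjoint representation over $\overline\F$ is irreducible \cite{Hiss}, with
$p$-restricted highest weight. By Steinberg's restriction theorem
\cite{Steinberg1963}, $\g(\F)$ is then an irreducible $\F[G(\F)]$-module.

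\subsection[]{}\label{subsec:theorems}
Our results are the following two theorems.

\begin{thm}\label{th:simple}
A non-abelian finite simple group has a global conjugacy class if and only if it
is not isomorphic to $PSU_n(q)$ with $n\geq 3$ prime to $2(q+1)$.
\end{thm}

\begin{thm}\label{th:ring}
Suppose that $G$ is split, or of type ${}^2A_{2n-1}$ or ${}^2D_n$, and that
{\rm (L)} holds. Exclude $SL_2$ with $q=3$ and $G_2$ with $q=2$. Then there is
an $x\in G(O)$ whose image in $G(O_r)$ lies in a global conjugacy class for every
$r\geq 1$.
\end{thm}

Both are proved in subsection \ref{subsec:proofs}.

\begin{rem}
\begin{enumerate}
\item Together with \cite{MS} for $SL_2$ and $q=3$, Theorem \ref{th:ring}
answers Roth's question for $G(O_r)$ whenever $G$ is split and $p$ is very good.
For $GL_n(O_r)$ see Proposition \ref{prop:gl}.
\item For $r>1$ nothing is claimed when {\rm (L)} fails, or for the types
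${}^2A_{2n}$, ${}^3D_4$ and ${}^2E_6$. For $r=1$ all types and all
characteristics are covered.
\end{enumerate}
\end{rem}

\subsection[]{}\label{subsec:clifford}
Let $\Gamma$ be a finite group, $\cZ$ a central subgroup, and $S$ an abelian
subgroup containing $\cZ$. Let $V$ be a representation of $\Gamma$ on which
$\cZ$ acts by a character $\omega$. We call $V$ {\it $S$-full} if every character
of $S$ extending $\omega$ occurs in $V$. If $\omega=1$, then an $S$-full
representation has a non-zero $S$-fixed vector. For $\Gamma=G(O_m)$ we always
take $\cZ=Z(O_m)$.

Let $Y$ be an abelian subgroup normalized by $S$. For a character $\psi$ of $Y$,
let $V_\psi$ be the $\psi$-isotypic subspace and $S_\psi$ the stabilizer of
$\psi$ in $S$.

\begin{prop}\label{prop:clifford}
If $V_\psi$ is $S_\psi$-full, then $V$ is $S$-full. This applies in particular if
$V_\psi\neq 0$ and $S_\psi=\cZ$.
\end{prop}
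\begin{proof}
The sum of the spaces $sV_\psi$ $(s\in S/S_\psi)$ is direct, and it is isomorphic
to $\mathrm{Ind}_{S_\psi}^SV_\psi$. Apply Frobenius reciprocity.
\end{proof}

\subsection[]{}\label{subsec:primitive}
Fix $m\geq 1$ and an additive character $\tau$ of $O_m$ which is non-trivial on
$\p^{m-1}O_m$. The characters of a finite free $O_m$-module $Y$ are the
$\psi_\beta=\tau\circ\beta$, where $\beta$ runs over the dual module $Y^*$. A
linear automorphism of $Y$ fixes $\psi_\beta$ if and only if it fixes $\beta$. We
call $\beta$ and $\psi_\beta$ {\it primitive} if $\overline\beta\neq 0$, that is,
if $\psi_\beta$ is non-trivial on $\p^{m-1}Y$.

Let $R$ be an unramified extension of $O$ and $R_m=R/\p^mR$. If $Y$ is free of
rank one over $R_m$, then a primitive $\beta$ generates $Y^*$ over $R_m$. Hence
\begin{equation}\label{eq:free}
\text{the only element of $R_m^\times$ which fixes a primitive $\psi_\beta$ is $1$.}
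\end{equation}

In what follows $\mathbf Y$ will be the last non-trivial term of the natural
filtration of the unipotent radical of a maximal parabolic subgroup of $G$. It is
a vector group, central in that radical, and we put $Y=\mathbf Y(O_m)$.

\begin{prop}\label{prop:level}
Suppose that the conjugates of $\mathbf Y(\F)$ generate $G(\F)$, as they do if
$G(\F)$ is quasi-simple. Suppose also that $m=1$ or that {\rm (L)} holds. Then
every irreducible representation of $G(O_m)$ of level $m$ contains a primitive
character of $Y$.
\end{prop}
\begin{proof}
Otherwise it is trivial on the normal closure of $\p^{m-1}Y$. If $m=1$, this is
$G(\F)$. If $m>1$, then $\p^{m-1}Y$ is a non-zero $\F$-subspace of
$K_{m-1}(O_m)\simeq\g(\F)$. Its conjugates generate an $\F[G(\F)]$-submodule,
which is all of $\g(\F)$ by subsection \ref{subsec:setting}. In both cases the
level is not $m$.
\end{proof}

\begin{prop}\label{prop:centralizer}
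Let $S$ be a maximal torus of $G$ over $O$, and let $x\in S(O)$ be such that no
root of $S$ takes the value $1$ at $\overline x$. Then the centralizer of $x$ in
$G(O_r)$ is $S(O_r)$.
\end{prop}
\begin{proof}
For $r=1$ this holds because centralizers of semisimple elements in a simply
connected group are connected \cite{Steinberg1968}. In general, let $g$
centralize $x$. As $S$ is smooth, we may multiply $g$ by an element of $S(O_r)$
and assume $g\in K_1(O_r)$. If $g\in K_l(O_r)$ with $l<r$, then its image in
$\g(\F)$ is fixed by $\overline x$, so it lies in the Lie algebra of $S$. We can
therefore move $g$ into $K_{l+1}(O_r)$ by an element of $S(O_r)$, and continue.
\end{proof}

\subsection[]{}\label{subsec:proofs}
The next proposition is proved in subsections
\ref{subsec:linear}--\ref{subsec:even-unitary} and \ref{subsec:split}.

\begin{prop}\label{prop:torus}
Let $G$ be split, or of type ${}^2A_{2n-1}$ or ${}^2D_n$. Exclude $SL_2$ with
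$q\leq 3$, $Sp_4$ and $G_2$ with $q=2$, and the types $B_n$ $(n\geq 3)$ and $F_4$
with $p=2$. Then there are a maximal torus $S$ of $G$ over $O$ and an $x\in S(O)$
with the following properties.
\begin{enumerate}
\item No root of $S$ takes the value $1$ at $\overline x$.
\item If $m=1$ or {\rm (L)} holds, then every irreducible representation of
$G(O_m)$ of level $m$ is $S(O_m)$-full.
\item Unless $G(\F)$ is $SL_2(5)$ or $Sp_4(3)$, the element $\overline x$ is not
conjugate in $G(\F)$ to $z\overline x$ for any $1\neq z\in Z(\F)$.
\end{enumerate}
\end{prop}

For all these groups $G(\F)$ is quasi-simple, so Proposition \ref{prop:level}
applies. Note that property 3 is automatic if the order of $\overline x$ is prime
to $|Z(\F)|$.

\medskip
\noindent{\it Proof of Theorem \ref{th:ring}.}
The hypotheses of Proposition \ref{prop:torus} are satisfied. By Proposition
\ref{prop:centralizer}, the centralizer of $x$ in $G(O_r)$ is $S(O_r)$. Let $V$
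be a non-trivial irreducible representation of $G(O_r)$, trivial on the center,
and let $m$ be its level. As a representation of $G(O_m)$ it is trivial on
$Z(O_m)$, since $Z(O_r)\to Z(O_m)$ is surjective. By property 2 it has a non-zero
vector fixed by $S(O_m)$, and hence by $S(O_r)$. \hfill$\blacksquare$

\medskip
\noindent{\it Proof of Theorem \ref{th:simple}.}
For $PSU_n(q)$ with $n\geq 3$ prime to $2(q+1)$, one irreducible representation
is missing from the whole conjugation representation \cite[Theorem 1.1]{HSTZ}.
So there is no global class.

For the converse we use the classification of the finite simple groups. The
alternating and sporadic groups have global classes by \cite{HZ}. Let
$\Gamma=G(\F)/Z(\F)$, where $G$ is as in Proposition \ref{prop:torus} and
$G(\F)\neq SL_2(5),Sp_4(3)$. By properties 1 and 3, the centralizer in $\Gamma$
of the image of $\overline x$ is $S(\F)/Z(\F)$. By property 2 its class is
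global. We have
$$
 PSL_2(5)\simeq PSL_2(4),\qquad PSp_4(3)\simeq PSU_4(2),\qquad
 \Omega_{2n+1}(2^f)\simeq Sp_{2n}(2^f),
$$
so these groups are covered too. So are $Sp_4(2)'\simeq PSL_2(9)$ and
${}^2G_2(3)'\simeq PSL_2(8)$, while $G_2(2)'\simeq PSU_3(3)$ is one of the
exceptions. The groups $PSU_{2n+1}(q)$ with $\gcd(2n+1,q+1)>1$ are treated in
Proposition \ref{prop:odd-unitary}. There remain $F_4(2^f)$, ${}^3D_4(q)$,
${}^2E_6(q)$, the Suzuki and Ree groups and the Tits group. These are treated in
subsection \ref{subsec:rest}. \hfill$\blacksquare$

\section{Weil representations over a finite field}\label{sec:weil}

The stabilizer $S_\psi$ is often slightly larger than $\cZ$. It then acts on a
Heisenberg group, and this section provides two ways of showing that $V_\psi$ is
$S_\psi$-full.

\subsection[]{}
The first applies when $S_\psi$ normalizes an isotropic subgroup, as in the
Schr\"odinger model. We keep the notation of subsection \ref{subsec:clifford} and
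put $[a,b]=a^{-1}b^{-1}ab$.

\begin{prop}\label{prop:schrodinger}
Assume $V_\psi\neq 0$. Let $A$ and $B$ be subgroups of $\Gamma$ centralizing $Y$
such that
\begin{enumerate}
\item $A$ is abelian and normalized by $S_\psi$, and $[A,B]\subset Y$,
\item every character of $A$ has the form $a\mapsto\psi([a,b])$ with $b\in B$,
\item some character of $A$ has stabilizer $\cZ$ in $S_\psi$.
\end{enumerate}
Then $V$ is $S$-full.
\end{prop}
\begin{proof}
Both $A$ and $B$ preserve $V_\psi$. If $u\in V_\psi$ is an eigenvector of $A$ with
character $\eta$, then $abu=\psi([a,b])\eta(a)\,bu$. So every character of $A$
occurs in $V_\psi$. Apply Proposition \ref{prop:clifford} first to
$(S_\psi,A,V_\psi)$ and then to $(S,Y,V)$.
\end{proof}

\subsection[]{}
The second applies in the anisotropic case. The computation of the absolute value
of the character below is well known; see \cite{Gerardin}.

\begin{prop}\label{prop:weil}
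Let $H$ be a finite group with a central subgroup $H_0$ such that $H/H_0$ is
abelian of order $q^2$. Let $\psi$ be a character of $H_0$ for which
$\psi([\ ,\ ])$ is non-degenerate on $H/H_0$. Let $C$ be a cyclic group of order
at most $q$ acting on $H$, trivially on $H_0$, such that no $c\neq 1$ has a
non-trivial fixed point on $H/H_0$. Then every non-zero representation of
$H\rtimes C$ on which $H_0$ acts by $\psi$ contains every character of $C$.
\end{prop}
\begin{proof}
The group $H$ has a unique irreducible representation $\rho$ over $\psi$, and its
dimension is $q$. It is $C$-invariant. The Schur multiplier of a cyclic group is
trivial, so $\rho$ extends to a representation $\widetilde\rho$ of $H\rtimes C$.
The operators $\rho(h)$, with $h$ running over representatives of $H/H_0$, form a
basis of the endomorphism algebra. Conjugation by $\widetilde\rho(c)$ permutes
the lines which they span, and for $c\neq 1$ it fixes only the line of the
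identity. Hence $|\mathrm{tr}\,\widetilde\rho(c)|^2=1$ for $c\neq 1$. So each
character of $C$ occurs in $\widetilde\rho$ with multiplicity at least
$$
 \frac{q-(|C|-1)}{|C|}>0.
$$
By Clifford theory, every irreducible representation of $H\rtimes C$ over $\psi$
is a twist of $\widetilde\rho$ by a character of $C$.
\end{proof}

\section{Classical groups}\label{sec:classical}

In this section $R$ is an unramified extension of $O$, whose degree is specified
in each case. Its residue field is $\K$ and its Frobenius automorphism over $O$
is $\sigma$. We fix a root of unity $\zeta\in R$ whose reduction generates
$\K^\times$. In proving property 2 of Proposition \ref{prop:torus}, $V$ denotes
an irreducible representation of $G(O_m)$ of level $m$. By Proposition
\ref{prop:level} it contains a primitive character $\psi_\beta$ of $Y$. The
stabilizer of $\psi_\beta$ in $S(O_m)$ is written $S_\beta$.

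\subsection[]{}\label{subsec:linear}
Let $G=SL_n$. Take $R$ of degree $n-1$ and identify $O^n$ with $R\oplus O$. Let
$S$ be the torus of the elements $\diag(c,N(c)^{-1})$, where $c$ is a unit of $R$
and $N$ is the norm. Let $\mathbf Y$ be the unipotent radical of the stabilizer
of $R$. Then $Y\simeq R_m$, and $S(O_m)$ acts on it through multiplication by
$cN(c)$. By \eqref{eq:free}, an element of $S_\beta$ has $c=N(c)^{-1}$ and is
therefore scalar. Proposition \ref{prop:clifford} gives property 2.

Put $x=\diag(\zeta,N(\zeta)^{-1})$. If $n\geq 3$, then $\overline x$ has distinct
eigenvalues, exactly one of which lies in $\F$. This gives properties 1 and 3. If
$n=2$, then $\overline\zeta^{\,2}\neq 1$ for $q\geq 4$, and
$\overline\zeta^{\,2}=-1$ only for $q=5$. This gives the same properties.

\begin{prop}\label{prop:gl}
If $p\nmid n$, then every irreducible representation of $GL_n(O_r)$ trivial on
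the center occurs in the conjugation representation.
\end{prop}
\begin{proof}
Suppose first that the representation is trivial on $SL_n(O_r)$. Then it is
$\mu\circ\det$ with $\mu^n=1$. It is trivial on the centralizer of a unipotent
Jordan block of size $n$, since all determinants in that centralizer are $n$-th
powers.

Otherwise let $m$ be the largest level of a constituent of its restriction to
$SL_n(O_r)$. As $p\nmid n$, the kernel of $GL_n(O_r)\to GL_n(O_m)$ is generated
by scalars and by elements of determinant $1$. So the representation factors
through $GL_n(O_m)$. It contains a primitive character of $Y$ by Proposition
\ref{prop:level}, since transvections generate $SL_n(\F)$. By \eqref{eq:free}, the
stabilizer of that character in $R_m^\times\times O_m^\times$ is the group of
scalars. Proposition \ref{prop:clifford} gives a vector fixed by
$R_r^\times\times O_r^\times$, which is the centralizer of $\diag(\zeta,1)$.
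\end{proof}

\subsection[]{}\label{subsec:frame}
For the symplectic and orthogonal groups we write the natural module as
$$
 M=W\oplus M_0\oplus W^*,
$$
where $W$ and $W^*$ are dual totally singular submodules of rank $n$ and $M_0$ is
the orthogonal complement of their sum. We use the parabolic subgroup stabilizing
$W$. Take $R$ of degree $n$ and identify $W$ with $R$, so that
$R^\times\subset GL(W)$.

Let $e_1,\dots,e_n$ be a basis of $W$ and $t_1,\dots,t_n\in R$ the dual basis for
the trace form. Put
$$
 v^{(i)}=\sum_j e_j\otimes\sigma^i(t_j)\in W\otimes_OR,\qquad v=v^{(0)}.
$$
Then $c\in R^\times$ acts on $v^{(i)}$ by the scalar $\sigma^i(c)$.

We may replace $\beta$ by a conjugate under $SL(W)$, since the conjugate
character also occurs in $V$. This amounts to replacing $v$ by a translate. The
norm of $R^\times$ is surjective, so $GL(W)=SL(W)\cdot R^\times$. Therefore, in
order to make the values of $\beta$ on the $v^{(i)}$ units, {\it we may take for
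$\overline t_1,\dots,\overline t_n$ any basis of $\K$ over $\F$}. Once
$\overline t_2,\dots,\overline t_n$ are fixed, there are $q^n-q^{n-1}$ choices of
$\overline t_1$.

The elements $x$ will be supplied by the following fact.

\begin{prop}\label{prop:eigenvalues}
Let $e,f\in\{1,2\}$ satisfy $ef(q^{\lfloor n/2\rfloor}+1)<q^n-1$, and put
$\eta=\overline\zeta^{\,f}$. Then the $2n$ elements $\eta^{\pm q^i}$
$(0\leq i<n)$ are distinct. If $e=2$ and $q$ is odd, none of them is $-\eta$.
\end{prop}
\begin{proof}
Using Galois conjugation and inversion, it suffices to consider a relation
$\eta^{\pm q^i}=\varepsilon\eta$ with $\varepsilon^e=1$. Applying
$\sigma^{n-i}$ if necessary, we may assume $i\leq n/2$. Then $q^n-1$ divides
$ef(q^i\mp 1)$, so that $q^i\mp 1=0$. Thus the left side is $\eta$ and
$\varepsilon=1$.
\end{proof}

\subsection[]{}\label{subsec:symplectic}
Let $G=Sp_{2n}$ with $n\geq 2$ and $(n,q)\neq(2,2)$. Here $M_0=0$, and $S$ is the
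torus $R^\times\subset GL(W)$. The group $Y$ consists of the symmetric tensors in
$W\otimes W\otimes O_m$. The rule $\beta(w)=\beta(w\otimes w)$ identifies $Y^*$
with the module of quadratic forms on $W\otimes O_m$, in every characteristic.

As $\overline\beta\neq 0$, we may number the $e_j$ so that $\overline\beta$
involves the first coordinate. Then
$$
 \overline{\beta(v)}=a\overline t_1^{\,2}+u\overline t_1+u',
$$
where $a\in\F$, and $u$ and $u'$ are a linear and a quadratic form over $\F$ in
$\overline t_2,\dots,\overline t_n$. These elements are independent over $\F$, so
$a\neq 0$ or $u\neq 0$. At most two values of $\overline t_1$ make the expression
vanish, and $q^n-q^{n-1}>2$. So we may assume that $\beta(v)$ is a unit.

If $c\in S_\beta$, then $c^2\beta(v)=\beta(v)$. Hence $c^2=1$, and $c=\pm 1$
because $m=1$ or $p$ is odd. Thus $S_\beta$ is central and property 2 follows.

Take $x=\zeta$ and apply Proposition \ref{prop:eigenvalues} with $f=1$. Its
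hypothesis holds for $e=1$, which gives property 1. If $q$ is odd and
$(n,q)\neq(2,3)$, it also holds for $e=2$, which gives property 3. If $q$ is even,
then $Z(\F)=1$.

\subsection[]{}\label{subsec:orthogonal}
Let $G=\Spin(M)$, where the quadratic module $(M,Q)$ has rank at least $7$ and
polar form $(\ ,\ )$. There are three cases. In type $D_n$ we have $M_0=0$. In
type $B_n$ the rank of $M_0$ is one and $p$ is odd. In type ${}^2D_{n+1}$ the
module $M_0$ is the unramified quadratic extension of $O$ with its norm form. In
all cases $n\geq 3$. Let $S$ be the inverse image of the torus
$R^\times\times SO(M_0)$ of $SO(M)$. Unipotent radicals and $SL(W)$ lift
canonically to $G$, and the inverse image of the center of $SO(M)$ is $Z$. So we
may compute in $SO(M)$.

We have $Y=\Lambda^2W\otimes O_m$, and $\beta$ is an alternating form. Number the
$e_j$ so that $\overline\beta(e_1,\cdot)\neq 0$. Then
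$u=\sum_{j\geq 2}\overline\beta(e_1,e_j)\overline t_j$ is non-zero, and
$$
 \overline{\beta(v,v^{(i)})}
 =\overline t_1\sigma^i(u)-u\,\sigma^i(\overline t_1)
  +(\text{terms independent of }\overline t_1).
$$
This vanishes for at most $q^{\gcd(i,n)}$ values of $\overline t_1$. We have
$q^n-q^{n-1}>q$ for $n\geq 3$, and $q^n-q^{n-1}>q+q^2$ for $n\geq 4$. So we may
assume that $\beta(v,v^{(1)})$ is a unit and, if $n$ is even, that
$\beta(v,v^{(2)})$ is a unit too.

Let $(c,g)$ be the image of an element of $S_\beta$. Then $c\,\sigma(c)=1$, whence
$\sigma^2(c)=c$. If $n$ is odd, it follows that $\sigma(c)=c$. If $n$ is even, we
also have $c\,\sigma^2(c)=1$. In both cases $c^2=1$, so $c=\pm 1$. If $M_0=0$,
this proves property 2.

If $M_0\neq 0$, we use the Eichler transformations
$$
 E(w,a):y\mapsto y+(y,w)a-(y,a)w-Q(a)(y,w)w
 \qquad(w\in W,\ a\in W\oplus M_0),
$$
taken over $O_m$. They lie in the unipotent radical and are additive in $a$. For
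$w,w'\in W$, the element $E(w,w')$ corresponds to $w\wedge w'\in Y$. For
$a,a'\in M_0$ we have
$$
 [E(w,a),E(w',a')]=E(w,\pm(a,a')w').
$$
Choose $w,w'$ with $\beta(w,w')=1$, and put $A=E(w,M_0\otimes O_m)$ and
$B=E(w',M_0\otimes O_m)$. The polar form of $M_0$ is non-degenerate, so the first
two conditions of Proposition \ref{prop:schrodinger} hold. The element $(c,g)$
acts on $A\simeq M_0\otimes O_m$ by $cg$. By \eqref{eq:free}, it fixes a primitive
character of $A$ only if $cg=1$, and then it is the scalar $c$ on all of
$M\otimes O_m$. So the third condition holds too, and property 2 follows.

Put $e=f=\gcd(2,q-1)$. These satisfy the hypothesis of Proposition
\ref{prop:eigenvalues}, since $n\geq 3$. The element $(\zeta^f,1)$ is a square in
$R^\times\times SO(M_0)$, so it lifts to an $x\in S(O)$. Its reduction has the
distinct eigenvalues $\eta^{\pm q^i}\neq\pm1$ on $W\oplus W^*$. This gives
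property 1. It also shows that the centralizer of $(\eta,1)$ in $SO(M)(\F)$ is
$\K^\times\times SO(M_0)(\F)$.

Suppose that $g\overline xg^{-1}=z\overline x$ with $z\in Z(\F)$. If $q$ is odd,
then $-\eta$ is not an eigenvalue of $\overline x$. So $z$ acts trivially on
$M\otimes\F$, whatever the parity of $q$. Then the image of $g$ centralizes
$(\eta,1)$, so $g\in S(\F)$ and $z=1$. This is property 3.

\subsection[]{}\label{subsec:even-unitary}
Let $O'$ be the unramified quadratic extension of $O$. We write a Hermitian
$O'$-module as $M=W\oplus M_0\oplus W^*$, with $W$ of rank $n$ and $M_0$ of rank
at most one. Now $R$ has degree $2n$ over $O$, and we identify $W$ with $R$ as an
$O'$-module. The first two paragraphs of the discussion of $v$ in subsection
\ref{subsec:frame} apply over $O'$. We obtain
$v=\sum e_j\otimes t_j\in W\otimes_{O'}R$, on which $c\in R^\times$ acts by $c$,
and we may take for $(\overline t_j)$ any basis of $\K$ over $\F_{q^2}$.

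The group $Y$ consists of the skew-Hermitian matrices of size $n$, and $Y^*$ is
the module of Hermitian forms on $W\otimes O_m$. Extend $\beta$ to $R_m$ as a
$\sigma$-sesquilinear form. Choose the $e_j$ orthonormal modulo the radical of
$\overline\beta$. Then
$$
 \overline{\beta(v,v)}=\overline t_1^{\,1+q}+\cdots+\overline t_s^{\,1+q},
$$
where $s\geq 1$ is the rank of $\overline\beta$. This is non-zero if $n=1$. If
$n\geq 2$, it vanishes for at most $q+1$ of the $q^{2n}-q^{2n-2}$ choices of
$\overline t_1$. So we may assume that $\beta(v,v)$ is a unit. If
$c\in R_m^\times$ fixes $\beta$, then $c\,\sigma(c)=1$ and $\sigma^2(c)=c$. Hence
\begin{equation}\label{eq:unitary}
\text{the stabilizer of $\beta$ in $R_m^\times$ is the group of the norm one
elements of $O'_m$.}
\end{equation}

Let $G=SU_{2n}$ with $n\geq 2$, so that $M_0=0$. Let $S$ be the intersection of
$G$ with the torus $R^\times$ of the unitary group. By \eqref{eq:unitary},
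$S_\beta$ consists of scalars, which proves property 2.

By Zsigmondy's theorem \cite{Zsigmondy} there is a prime $\ell$ modulo which $-q$
has order $2n$. Namely, take a primitive prime divisor of $q^{2n}-1$ if $n$ is
even, and of $q^n-1$ if $n$ is odd. Let $x\in R^\times$ be a root of unity of
order $\ell$. Since $\ell\nmid q^2-1$, its norm to $O'$ is $1$, so $x\in S(O)$.
The eigenvalues $\overline x^{(-q)^j}$ $(0\leq j<2n)$ are distinct, and $\ell$ is
prime to $|Z(\F)|$. This gives properties 1 and 3.

\subsection[]{}\label{subsec:odd-unitary}
We keep the notation of the previous subsection, with $M_0$ of rank one and
$m=1$.

\begin{prop}\label{prop:odd-unitary}
If $d=\gcd(2n+1,q+1)>1$ and $(n,q)\neq(1,2)$, then $PSU_{2n+1}(q)$ has a global
conjugacy class.
\end{prop}
\begin{proof}
Let $\Gamma=SU_{2n+1}(q)$, with center $\cZ$ of order $d$. Let
$S\simeq\K^\times$ be the maximal torus in which $c$ acts on $W$ by multiplication
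and on $M_0$ by $N(c)^{q-1}$, where $N$ is the norm to $\F_{q^2}$.

If $n\geq 2$, let $x\in S$ be the element of order $\ell$ used above. It has
distinct eigenvalues, and its order is prime to $d$. If $n=1$, let
$x=\overline\zeta$. As $q\geq 3$, its eigenvalues
$\overline\zeta,\ \overline\zeta^{\,q-1},\ \overline\zeta^{\,-q}$ are distinct,
and only the second has norm one. In both cases the centralizer of $x\cZ$ in
$\Gamma/\cZ$ is $S/\cZ$.

Let $V$ be a non-trivial irreducible representation of $\Gamma/\cZ$. By
\eqref{eq:unitary} it contains a non-trivial $\psi_\beta$ whose stabilizer is
$$
 S_\beta=\{\diag(c\cdot 1_W,\ c^{-2n},\ c\cdot 1_{W^*})\mid c^{q+1}=1\}.
$$
Choose $w\in W$ with $\beta(w,w)\neq 0$ and $w^*\in W^*$ with $(w,w^*)=1$. The
special unitary group of the span of $w$, $M_0$ and $w^*$ is $SU_3(q)$. Let $H$
be the stabilizer of $w$ in it, a Heisenberg group of order $q^3$. It lies in the
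unipotent radical of the stabilizer of $W$, so it centralizes $Y$ and acts on
$V_{\psi_\beta}$. The center of $H$ is $H_0=H\cap Y\simeq\F$. On it $\psi_\beta$
is a non-trivial character, because $\beta(w,w)\neq 0$. So the commutator pairing
on $H/H_0\simeq\F_{q^2}$ is non-degenerate.

The group $S_\beta$ normalizes $H$, centralizes $H_0$, and acts on $H/H_0$ through
multiplication by $c^{2n+1}$. Thus $C=S_\beta/\cZ$ acts on $H/H_0$ without
non-trivial fixed points. It is cyclic of order $(q+1)/d$, which is at most $q$
because $d>1$. By Proposition \ref{prop:weil}, $V_{\psi_\beta}$ is
$S_\beta$-full. By Proposition \ref{prop:clifford}, $V$ is $S$-full.
\end{proof}

\section{Exceptional groups}\label{sec:exceptional}

\subsection[]{}\label{subsec:split}
We prove Proposition \ref{prop:torus} for $G$ split of exceptional type. Let $T$
be a split maximal torus, $\alpha_i$ the simple roots in Bourbaki's numbering,
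$\theta$ the highest root, and $X_\mu$ the root subgroup of $\mu$.

Let $L$ be the Levi subgroup of the maximal parabolic subgroup omitting the simple
root $\gamma$ of the table below. Its derived group is $SL_a\times SL_b$, with
standard modules $U$ and $U'$. The last column lists the layers of the unipotent
radical, in increasing order of the coefficient of $\gamma$, as modules for this
derived group. The root $\delta$ will be used shortly.
$$
\begin{array}{c|c|c|l|l}
 G&\gamma&(a,b)&\delta&\text{layers}\\ \hline
 G_2&\alpha_1&(2,1)&\alpha_1+\alpha_2&U,\ \Lambda^2U,\ U\\
 F_4&\alpha_3&(3,2)&\alpha_1+\alpha_2+\alpha_3&
     U\otimes U',\ \Lambda^2U\otimes\mathrm{Sym}^2U',\ U',\ U\\
 E_6&\alpha_5&(5,2)&\alpha_2+\alpha_4+\alpha_5&\Lambda^2U\otimes U',\ \Lambda^4U\\
 E_7&\alpha_2&(7,1)&\alpha_1+\alpha_2+\alpha_3+\alpha_4&\Lambda^3U,\ \Lambda^6U\\
 E_8&\alpha_2&(8,1)&\alpha_2+\alpha_4+\alpha_5+\cdots+\alpha_8&
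     \Lambda^3U,\ \Lambda^6U,\ U
\end{array}
$$
In each case the last layer $\mathbf Y$ contains $X_\theta$ and is $U$ or its
dual. Identify $U$ and $U'$ with the unramified extensions $R$ and $R'$ of $O$ of
degrees $a$ and $b$. Their norm one groups form a maximal torus of
$SL_a\times SL_b$. Let $S$ be its centralizer in $L$. Over an unramified extension
of $O$ we have $S=gTg^{-1}$, where $g=g_ag_b$ with $g_a\in SL_a$ and
$g_b\in SL_b$.

\medskip
\noindent{\it Property 2.}
Let $V$ be irreducible of level $m$. The group $SL_a(O_m)$ is transitive on the
primitive characters of $Y$, so all of them occur in $V$ by Proposition
\ref{prop:level}. Let $\psi$ be the one which is $\tau$ on $X_\theta(O_m)$ and
trivial on the other root subgroups of $Y$.

The group $S(O_m)$ commutes with the norm one group of $R$, which generates $R$ as
an algebra. So it acts on $Y$ through $R_m^\times$. By \eqref{eq:free}, an element
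$s=gtg^{-1}$ of its stabilizer $S_\psi$ acts trivially on $Y$. Then $t$ is killed
by the roots of $\mathbf Y$, and hence by their differences, the roots of $SL_a$.
In particular $t$ centralizes $SL_a$, and $s=g_btg_b^{-1}$.

If $G=G_2$ and $p=3$, then $m=1$. From $\theta(t)=\alpha_2(t)=1$ we get
$\alpha_1(t)^3=1$, so $t=1$, and Proposition \ref{prop:clifford} applies. We now
exclude this case.

Put $\Delta=\{\delta\}$ if $b=1$. If $b=2$, put
$\Delta=\{\delta,\delta+\alpha'\}$, where $\alpha'$ is the simple root of $SL_b$.
Let
$$
 A=\prod_{\mu\in\Delta}X_\mu(O_m),\qquad
 B=\prod_{\mu\in\Delta}X_{\theta-\mu}(O_m).
$$
All the roots $\mu$ and $\theta-\mu$ here involve $\gamma$, so $A$ and $B$
centralize $Y$. They all pair to $1$ with $\theta^\vee$. So two of these root
subgroups commute unless the sum of the roots is $\theta$. No two roots of $A$,
and no two roots of $B$, have sum $\theta$. The commutator of $X_\mu$ and
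$X_{\theta-\mu}$ lies in $X_\theta$. Its structure constant is $\pm 1$ in type
$E$, $\pm 2$ in type $F_4$ and $\pm 3$ in type $G_2$, and so it is a unit.

The group $A$ is normalized by $T$ and by $SL_b$, for which it is the standard
module. Hence $S_\psi$ normalizes $A$, and it acts on $A$ through
${R'_m}^{\times}$. Suppose that $s$ fixes a primitive character of $A$. By
\eqref{eq:free} it acts trivially on $A$, so $t$ is killed by $\Delta$. The
coefficient of $\gamma$ in $\delta$ is $1$, so $\Delta$ and the roots of $SL_a$
generate the root lattice. Thus $s$ is central. Proposition
\ref{prop:schrodinger} now gives property 2.

\medskip
\noindent{\it Properties 1 and 3.}
Suppose $G\neq G_2$. Let $x=(y,y')\in SL_a(O)\times SL_b(O)$, where $y\in R$ and
$y'\in R'$ are roots of unity of orders
$$
 1+q+\cdots+q^{a-1}\qquad\text{and}\qquad 1+q+\cdots+q^{b-1}.
$$
These orders are coprime, since $a$ is odd when $b=2$. Both $\overline y$ and
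$\overline y'$ have distinct eigenvalues, so no root of $L$ takes the value $1$ at
$\overline x$. An eigenvalue of $\overline y$ on $\Lambda^jU$ with $0<j<a$ is
$\overline y^{\,k}$, where $k$ is the sum of a proper non-empty subset of
$\{1,q,\dots,q^{a-1}\}$. So it is not $1$. If $b=2$, then $\overline y'$ has no
eigenvalue $1$ on $U'$. By the table and the coprimality, $\overline x$ has no
eigenvalue $1$ on any layer. This gives property 1.

The group $Z(\F)$ is non-trivial only for $E_6$ with $q\equiv 1\pmod 3$ and for
$E_7$ with $q$ odd. In these cases the order of $\overline x$ is prime to $3$ and
to $2$ respectively. This gives property 3.

For $G=G_2$, the action on the first layer identifies $L$ with $GL_2$, and $S$
with $R^\times$. Let $x\in R$ be a root of unity of order $q^2-1$. Up to inversion
and Galois conjugation, the values of the roots at $\overline x$ are the
$\overline x^{\,k}$ with $k=q-1,\ 1,\ q+1,\ q+2$. None of them is $1$ when
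$q\geq 3$, and the center is trivial. This completes the proof of Proposition
\ref{prop:torus}.

\subsection[]{}\label{subsec:rest}
For the simple groups which remain, a standard estimate is enough.

\begin{prop}\label{prop:ti}
Let $S\neq 1$ be an abelian subgroup of a finite group $\Gamma$ such that
$C_\Gamma(s)=S$ for all $1\neq s\in S$, and put $e=|N_\Gamma(S):S|$. Then every
irreducible character $\chi$ of $\Gamma$ with $\chi(1)\geq\sqrt e\,|S|$ contains
every character of $S$.
\end{prop}
\begin{proof}
Distinct conjugates of $S$ meet trivially. So $\langle\chi,\chi\rangle=1$ gives
$\sum_{s\neq 1}|\chi(s)|^2<e|S|$. By the Cauchy--Schwarz inequality,
$\sum_{s\neq 1}|\chi(s)|<\sqrt e\,|S|\leq\chi(1)$.
\end{proof}

Each simple group in the following table has a cyclic subgroup $S$ as in
Proposition \ref{prop:ti}, with the stated $|S|$ and $e$. It is a maximal torus
whose order accounts for a connected component of the prime graph
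\cite{Williams,Kondratev,Weigel}. The last column is a lower bound for the degrees
of the non-trivial irreducible complex characters \cite{Lubeck}.
$$
\begin{array}{l|l|c|l}
 \Gamma&|S|&e&\text{degree at least}\\ \hline
 {}^2B_2(q),\ q\geq 8&q-\sqrt{2q}+1&4&(q-1)\sqrt{q/2}\\
 {}^2G_2(q),\ q\geq 27&q-\sqrt{3q}+1&6&q^2-q+1\\
 {}^2F_4(q),\ q\geq 8&q^2+q+1-\sqrt{2q}\,(q+1)&12&q^4\\
 {}^3D_4(q)&q^4-q^2+1&4&q(q^4-q^2+1)\\
 F_4(q),\ q\text{ even}&q^4-q^2+1&12&q^8\\
 {}^2E_6(q)&(q^6-q^3+1)/\gcd(3,q+1)&9&q^{10}
\end{array}
$$
In every row the last entry is at least $\sqrt e\,|S|$. So the class of any
non-identity element of $S$ is global.

In the Tits group ${}^2F_4(2)'$, a Sylow $13$-subgroup $S$ satisfies the
hypothesis of Proposition \ref{prop:ti} with $e=6$. The non-trivial irreducible
characters of degree less than $13\sqrt 6$ have degrees $26$ and $27$. They take
the values $0$ and $1$ respectively on $S\setminus\{1\}$ \cite{Atlas}. So they too
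contain every character of $S$. This completes the proof of Theorem
\ref{th:simple}.

\end{document}
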